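\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Weierstrass gap sequences at the cusp of $X_0(N)$ and class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a prime $p\geq 5$ and a squarefree integer $M$ prime to $p$, we evaluate the sum of the Legendre symbol modulo $p$ over the gap sequence of the cusp $\infty$ on $X_0(p^2M)$. We deduce that $\infty$ is a Weierstrass point for infinite families of the levels $p^2q$ and $p^2qr$ left undecided by Atkin. We also decide all but four of the levels $3p^2$ and $6p^2$ with $p\geq 7$.
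\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $N$ be a positive integer, let $g(N)$ be the genus of the modular curve $X_0(N)$, and let $S_2(N)$ be the space of cusp forms of weight two on $\Gamma_0(N)$. For a nonzero form $f=\sum_n a_n(f)e^{2\pi i n\tau}$, let $\ord(f)$ be the least $n$ with $a_n(f)\neq 0$. The \emph{Weierstrass gap sequence} of the cusp $\infty$ is the set
\[
G(N)=\{\ord(f)\mid f\in S_2(N),\ f\neq 0\},
\]
which has $g(N)$ elements $n_1<\dots<n_{g(N)}$. Its \emph{weight} is $\wt_N(\infty)=\sum_i(n_i-i)$. The cusp is a \emph{Weierstrass point} if this weight is positive, that is, if some gap exceeds $g(N)$.

The problem of finding the levels $N$ for which $\infty$ is a Weierstrass point was taken up by Lehner--Newman \cite{LN} and Atkin \cite{At67}. Their main tool is a theorem of Schoeneberg \cite{Sch} on totally ramified points of coverings. For $N=p^2M$ with $p$ prime, it leads to the following criterion (see also \cite{Jeon}): $\infty$ is a Weierstrass point as soon as
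\begin{equation}
\label{eqn:Atkin}
g(p^2M)-p\,g(pM)\geq p.
\end{equation}
Atkin's theorem covers most levels that are not squarefree, but it leaves out infinite families of the form $p^2q$ and $p^2qr$, where $p,q,r$ are distinct primes. For instance, when $p\equiv 11\pmod{12}$, the inequality \eqref{eqn:Atkin} fails for every level of either form (see Lemma~\ref{lem:alpha}). Some exceptions are genuine: Ogg \cite{Ogg} proved that $\infty$ is not a Weierstrass point of $X_0(qL)$ if $q\nmid L$ is prime and $g(L)=0$, which includes the levels $4q$, $9q$ and $25q$. A second proof of Ogg's theorem is given in \cite{AMR}.

Our first result decides infinite families of the remaining levels. We write $h(D)$ for the class number of discriminant $D$, and $t(M)$ for the number of prime factors of $M$.

\begin{Theorem}
\label{thm:main}
Let $p\geq 7$ be a prime with $p\equiv 3\pmod 4$, and let $M>1$ be a product of distinct primes, each of which is a nonzero square modulo $p$.
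\begin{enumerate}
\item The cusp $\infty$ is a Weierstrass point of $X_0(p^2M)$.
\item If \eqref{eqn:Atkin} fails, then at least $2^{t(M)-1}h(-p)$ gaps exceed the genus, and
\[
\wt_{p^2M}(\infty)\geq 4^{t(M)-1}h(-p)^2 .
\]
\end{enumerate}
\end{Theorem}

For each such $p$, Dirichlet's theorem and Lemma~\ref{lem:alpha} show that Theorem~\ref{thm:main} applies to half of the primes $q$ for which \eqref{eqn:Atkin} fails at level $p^2q$.

The criterion \eqref{eqn:Atkin} counts the gaps that are divisible by $p$. Theorem~\ref{thm:main} comes from an exact formula for the way in which the other gaps are divided between squares and non-squares modulo~$p$.

\begin{Theorem}
\label{thm:sum}
Let $p\geq 5$ be a prime, and let $M$ be a squarefree positive integer prime to $p$. Then exactly $g(pM)$ elements of $G(p^2M)$ are divisible by $p$, and
\begin{equation}
\label{eqn:sum}
\sum_{n\in G(p^2M)}\leg{n}{p}=
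\begin{cases}
\displaystyle h(-p)\prod_{\ell\mid M}\left(1+\leg{\ell}{p}\right) & \text{if } p\equiv 3\pmod 4,\\[3mm]
0 & \text{if } p\equiv 1\pmod 4,
\end{cases}
\end{equation}
where $\ell$ runs over the prime factors of $M$.
\end{Theorem}

When $M$ divides $6$, we can drop the congruence conditions by combining Theorem~\ref{thm:sum} with a construction from theta series of weight one.

\begin{Theorem}
\label{thm:small}
Let $p\geq 7$ be a prime.
\begin{enumerate}
\item If $p\notin\{17,41,89\}$, then $\infty$ is a Weierstrass point of $X_0(3p^2)$.
\item If $p\neq 7$, then $\infty$ is a Weierstrass point of $X_0(6p^2)$.
\end{enumerate}
\end{Theorem}

The three primes excluded in (1) are the primes $p\geq 7$ with $p\equiv 5\pmod{12}$ and $h(-3p)=2$. Altogether, the list of possible exceptions is reduced as follows.

\begin{Corollary}
\label{cor:list}
Let $N=p^2M$, where $p\geq 7$ is prime, $M$ is squarefree and prime to $p$, and $g(N)\geq 2$. Suppose that $\infty$ is not a Weierstrass point of $X_0(N)$, and that
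\[
N\notin\{6\cdot 7^2,\ 3\cdot 17^2,\ 3\cdot 41^2,\ 3\cdot 89^2\}.
\]
Then all of the following hold.
\begin{enumerate}
\item $M$ does not divide $6$.
\item Either $M$ is prime and $p,M$ are not both congruent to $1$ modulo $3$, or $M$ is a product of two primes and $\Gamma_0(N)$ has no elliptic points.
\item Either $p\equiv 1\pmod 4$, or some prime factor of $M$ is a non-square modulo $p$.
\end{enumerate}
\end{Corollary}

This does not complete the classification. We do not decide the levels that remain in Corollary~\ref{cor:list}, and we do not address Atkin's question on squarefree levels. See Section~\ref{sec:questions}.

Formula \eqref{eqn:sum} is related to Hecke's discovery \cite{Hecke} that $h(-p)$ is the difference of the multiplicities of two conjugate representations in the space of holomorphic differentials on $X(p)$. Gap sequences at the cusps of principal congruence subgroups were studied by Schoeneberg \cite{Sch}, Lewittes \cite{Lew} and Atkin \cite{At68}. There, the automorphism $\tau\mapsto\tau+1$ sorts the gaps into residue classes. On $X_0(p^2M)$ we use the quadratic twisting operator in place of an automorphism. The forms that contribute to its trace are the well-known newforms of level $p^2$ attached to Gross's curves $A(p)$ \cite{Gross}.

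\subsection*{Organization of this paper}
Section~\ref{sec:prelim} collects the facts on modular forms and binary quadratic forms that we use. In Section~\ref{sec:twist}, we relate gap sequences to the twisting operator and prove Theorem~\ref{thm:sum}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:small} and Corollary~\ref{cor:list} in Section~\ref{sec:small}. Section~\ref{sec:questions} contains some questions.

\section{Preliminaries}
\label{sec:prelim}

We write $M_k(N,\varepsilon)$ and $S_k(N,\varepsilon)$ for the spaces of modular forms and of cusp forms of weight $k$ and character $\varepsilon$ on $\Gamma_0(N)$. Throughout, $p\geq 5$ is a prime, $\chi=\leg{\cdot}{p}$, and $\chi_3=\leg{\cdot}{3}$.

\subsection{Gaps and the genus}
The holomorphic differentials on $X_0(N)$ are the $f(\tau)\,d\tau$ with $f\in S_2(N)$, and $f(\tau)\,d\tau$ vanishes at $\infty$ to order $\ord(f)-1$. By Riemann--Roch, a positive integer $n$ lies outside $G(N)$ if and only if some function on $X_0(N)$ has polar divisor $n(\infty)$. So $\infty$ is a Weierstrass point if and only if such a function exists for some $1\leq n\leq g(N)$.

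By \cite[Propositions~1.40 and~1.43]{Shi},
\begin{equation}
\label{eqn:genus}
g(N)=1+\frac{\mu(N)}{12}-\frac{\nu_2(N)}{4}-\frac{\nu_3(N)}{3}-\frac{\nu_\infty(N)}{2}.
\end{equation}
Here $\mu(N)=N\prod_{\ell\mid N}(1+1/\ell)$ is the index, and $\nu_\infty(N)=\sum_{c\mid N}\varphi(\gcd(c,N/c))$ is the number of cusps. If $N$ is divisible by neither $4$ nor $9$, the numbers of elliptic points are given, in terms of Kronecker symbols, by
\[
\nu_2(N)=\prod_{\ell\mid N}\left(1+\leg{-4}{\ell}\right),\qquad
\nu_3(N)=\prod_{\ell\mid N}\left(1+\leg{-3}{\ell}\right).
\]

\begin{Lemma}
\label{lem:alpha}
Let $M$ be squarefree and prime to $p$. Then $g(p^2M)=p\,g(pM)+(p-1)\alpha$, where
\[
\alpha=2^{t(M)-1}-1+\frac{\nu_2(pM)}{4}+\frac{\nu_3(pM)}{3}.
\]
For $M>1$, the number $\alpha$ is as follows.
\begin{enumerate}
\item If $M=2$, then $\alpha=1/2$ for $p\equiv 1\pmod 4$, and $\alpha=0$ otherwise.
\item If $M=3$, then $\alpha=2/3$ for $p\equiv 1\pmod 3$, and $\alpha=0$ otherwise.
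\item If $M\geq 5$ is prime, then $\alpha\geq 4/3$ for $p\equiv M\equiv 1\pmod 3$, and $\alpha\in\{0,1\}$ otherwise.
\item If $t(M)=2$ and $\nu_2(pM)=\nu_3(pM)=0$, then $\alpha=1$. In all other cases with $t(M)\geq 2$, we have $\alpha\geq 2$.
\end{enumerate}
The inequality \eqref{eqn:Atkin} holds when $\alpha\geq 4/3$ and fails when $\alpha\leq 1$.
\end{Lemma}

\begin{proof}
Put $t=t(M)$. The levels $p^2M$ and $pM$ have the same $\nu_2$ and $\nu_3$. Moreover
\[
\mu(p^2M)=p\,\mu(pM),\qquad \nu_\infty(p^2M)=2^t(p+1),\qquad \nu_\infty(pM)=2^{t+1}.
\]
Substituting in \eqref{eqn:genus} gives the first formula. Assertions (1) and (2) are immediate. If $M\nmid 6$, then $pM$ has at least two prime factors greater than $3$, so $\nu_2(pM)$ and $\nu_3(pM)$ are multiples of $4$. They lie in $\{0,4\}$ if $M$ is also prime. If $M=6$, both vanish. This gives (3) and (4). The last assertion follows from $p-1<p\leq 4(p-1)/3$.
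\end{proof}

\subsection{Twists and newforms}
For a Dirichlet character $\psi$, put $f\otimes\psi=\sum_n\psi(n)a_n(f)e^{2\pi i n\tau}$.

\begin{Proposition}[{\cite[Proposition~3.64]{Shi}}]
\label{prop:twist}
Let $f\in S_k(N,\varepsilon)$, where $\varepsilon$ has conductor $s$, and let $\psi$ be a primitive character modulo $m$. Then $f\otimes\psi\in S_k(\operatorname{lcm}(N,m^2,ms),\varepsilon\psi^2)$.
\end{Proposition}

\begin{Theorem}[Atkin--Lehner \cite{AL}]
\label{thm:AL}
Let $N$ be a positive integer.
\begin{enumerate}
\item Let $\ell$ be a prime factor of $N$. The forms $f\in S_2(N)$ with $a_n(f)=0$ for all $n$ prime to $\ell$ are exactly the forms $f_1(\ell\tau)$ with $f_1\in S_2(N/\ell)$.
\item For a newform $\phi$ of weight two, trivial character and level $L\mid N$, let $V_\phi$ be the space with basis $\{\phi(d\tau)\mid d \text{ divides } N/L\}$. Then $S_2(N)=\bigoplus_\phi V_\phi$, and the $V_\phi$ are the simultaneous eigenspaces of the Hecke operators $T_\ell$ for the primes $\ell\nmid N$.
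\end{enumerate}
\end{Theorem}

Let $K$ be an imaginary quadratic field with discriminant $D$, ring of integers $\OO$ and quadratic character $\chi_D$. By a \emph{Hecke character of conductor $\mathfrak f$} we mean a complex character $\lambda$ of the group of fractional ideals prime to $\mathfrak f$ such that $\lambda(a\OO)=\delta(a)\,a$ for all $a\in\OO$ prime to $\mathfrak f$, where $\delta$ is a primitive character of $(\OO/\mathfrak f)^\times$. We put
\[
\phi_\lambda=\sum_{\mathfrak a}\lambda(\mathfrak a)\,e^{2\pi i\Nm(\mathfrak a)\tau},
\]
the sum being over the integral ideals prime to $\mathfrak f$.

\begin{Theorem}[Hecke, Shimura, Ribet; {see \cite[Theorem~4.8.2]{Miy} and \cite[\S\S3--4]{Rib}}]
\label{thm:CM}
\leavevmode
\begin{enumerate}
\item The series $\phi_\lambda$ is a newform of weight two, level $|D|\Nm(\mathfrak f)$ and character $n\mapsto\chi_D(n)\delta(n)$.
\item Let $\phi$ be a newform of weight two, and let $\varepsilon$ be a nontrivial primitive quadratic character with $a_\ell(\phi)=\varepsilon(\ell)a_\ell(\phi)$ for all but finitely many primes $\ell$. Then $\varepsilon$ is the character of an imaginary quadratic field $K$, and $\phi=\phi_\lambda$ for a Hecke character $\lambda$ of $K$.
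\end{enumerate}
\end{Theorem}

\subsection{Eta quotients}
Let $\eta$ be the Dedekind eta function.

\begin{Proposition}[Gordon--Hughes, Newman, Ligozat; {see \cite[Theorems~1.64 and~1.65]{Ono}}]
\label{prop:eta}
Let $u=\prod_{d\mid N}\eta(d\tau)^{r_d}$, where the $r_d$ and $k=\frac12\sum r_d$ are integers. Suppose that $24$ divides $\sum d\,r_d$ and $\sum (N/d)\,r_d$. Then $u$ transforms under $\Gamma_0(N)$ with weight $k$ and with the character of $\QQ(\sqrt{(-1)^ks})$, where $s=\prod d^{r_d}$. Its order at a cusp with denominator $c\mid N$ is
\[
\frac{N}{24\,c\gcd(c,N/c)}\sum_{d\mid N}\frac{\gcd(c,d)^2\,r_d}{d}.
\]
\end{Proposition}

In particular,
\begin{equation}
\label{eqn:units}
A=\frac{\eta(9\tau)^3}{\eta(3\tau)}\in M_1(9,\chi_3),\qquad
B=\frac{\eta(\tau)\,\eta(6\tau)^6}{\eta(2\tau)^2\,\eta(3\tau)^3}\in M_1(6,\chi_3).
\end{equation}
Both forms have order $1$ at $\infty$ and order $0$ at the other cusps. The product expansion of $A$ shows that $a_n(A)=0$ unless $n\equiv 1\pmod 3$.

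\subsection{Binary quadratic forms}
\label{subsec:binary}
Let $D<0$ be an odd discriminant with $m$ distinct prime factors. The $h(D)$ classes of primitive positive definite forms of discriminant $D$ make up a group. The squares form the principal genus, and its cosets are the $2^{m-1}$ genera. Every class represents infinitely many primes, and a prime represented by a class $Q$ is represented only by $Q$ and $Q^{-1}$. For these facts, see \cite[\S\S2, 3, 9]{Cox}.

The theta series $\theta_Q=\sum_{x,y\in\ZZ}e^{2\pi iQ(x,y)\tau}$ belongs to $M_1\bigl(|D|,\leg{D}{\cdot}\bigr)$. Its constant terms at the cusps are Gauss sums that depend only on the genus of $Q$ (see \cite[\S4.9]{Miy}). Thus $\theta_Q-\theta_{Q'}$ is a cusp form whenever $Q$ and $Q'$ lie in the same genus.

We also need two results on class numbers.

\begin{Proposition}[{see \cite[\S4]{Berndt}}]
\label{prop:third}
The sum $\sum_{0<n<p/3}\chi(n)$ equals $\frac12h(-3p)$ if $p\equiv 1\pmod 4$, and $\frac12(3-\chi(3))h(-p)$ if $p\equiv 3\pmod 4$. In particular, it is not zero.
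\end{Proposition}

\begin{Theorem}[Baker, Stark; see \cite{Stark}]
\label{thm:two}
The odd fundamental discriminants $D<0$ with $h(D)=2$ are given by $-D=15,\ 35,\ 51,\ 91,\ 115,\ 123,\ 187,\ 235,\ 267,\ 403,\ 427$.
\end{Theorem}

\section{Gap sequences and the twisting operator}
\label{sec:twist}

In this section, $N=p^2M$ with $M$ squarefree and prime to $p$. By Proposition~\ref{prop:twist}, the map
\[
R\colon f\longmapsto f\otimes\chi
\]
is an endomorphism of $S_2(N)$.

\subsection{Splitting the gap sequence}
For $\varepsilon\in\{0,1,-1\}$, let $S^\varepsilon$ be the eigenspace of $R$ with eigenvalue $\varepsilon$. It consists of the forms $f$ such that $a_n(f)=0$ whenever $\chi(n)\neq\varepsilon$.

\begin{Lemma}
\label{lem:split}
The number of $n\in G(N)$ with $\chi(n)=\varepsilon$ is $\dim S^\varepsilon$. Moreover, $\dim S^0=g(pM)$.
\end{Lemma}

\begin{proof}
Since $R^3=R$, we have $S_2(N)=S^0\oplus S^1\oplus S^{-1}$. The nonzero forms in $S^\varepsilon$ have exactly $\dim S^\varepsilon$ different orders, and each of these orders $n$ satisfies $\chi(n)=\varepsilon$. The three sets of orders are therefore disjoint subsets of $G(N)$. Their cardinalities add up to $g(N)$, so they exhaust $G(N)$. The last assertion is Theorem~\ref{thm:AL}~(1) with $\ell=p$.
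\end{proof}

\subsection{Forms with complex multiplication}

\begin{Lemma}
\label{lem:CM}
Let $\mathcal C$ be the set of newforms $\phi$ of weight two, trivial character and level dividing $N$ such that $a_\ell(\phi)=\chi(\ell)a_\ell(\phi)$ for all primes $\ell\nmid N$.
\begin{enumerate}
\item If $p\equiv 1\pmod 4$, then $\mathcal C$ is empty.
\item If $p\equiv 3\pmod 4$, then $\mathcal C$ has $h(-p)$ elements. Each $\phi\in\mathcal C$ has level $p^2$, and $a_n(\phi)=0$ unless $\chi(n)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $p\equiv 1\pmod 4$, then $\chi$ is the character of a real quadratic field, and (1) follows from Theorem~\ref{thm:CM}~(2).

Suppose that $p\equiv 3\pmod 4$. Then $\chi$ is the character of $K=\QQ(\sqrt{-p})$. Let $\mathfrak p$ be the prime of $K$ above $p$, and let $\phi\in\mathcal C$. By Theorem~\ref{thm:CM}, we have $\phi=\phi_\lambda$ for a Hecke character $\lambda$ whose conductor $\mathfrak f$ has norm $m$ dividing $pM$. As $m$ is squarefree, $\OO/\mathfrak f\cong\ZZ/m\ZZ$, and so $\delta$ may be viewed as a primitive Dirichlet character modulo $m$. Since $\phi$ has trivial character, $\delta$ and $\chi$ agree on the integers prime to $pm$. Both are primitive, so $m=p$, $\mathfrak f=\mathfrak p$ and $\delta=\chi$.

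Conversely, $\OO^\times=\{\pm1\}$ and $\chi(-1)=-1$. Hence $a\OO\mapsto\chi(a\bmod\mathfrak p)\,a$ is a well-defined character of the group of principal ideals prime to $\mathfrak p$. It has exactly $h(-p)$ extensions $\lambda$ to the group of all fractional ideals prime to $\mathfrak p$. Each $\phi_\lambda$ is a newform of level $p^2$ with trivial character. The norm of a prime ideal other than $\mathfrak p$ is either a prime $\ell$ with $\chi(\ell)=1$ or the square of a prime different from $p$. Thus $a_n(\phi_\lambda)=0$ unless $\chi(n)=1$, and $\phi_\lambda\in\mathcal C$.

It remains to show that these $h(-p)$ forms are distinct. Suppose that $\phi_\lambda=\phi_{\lambda'}$, and let $\ell=\mathfrak l\,\overline{\mathfrak l}$ be a split prime. Comparing Euler factors at $\ell$ gives $\lambda'(\mathfrak l)\in\{\lambda(\mathfrak l),\lambda(\overline{\mathfrak l})\}$. The quotient $\lambda'/\lambda$ is a character of the class group, so its values are roots of unity. On the other hand, if $\mathfrak l^{h(-p)}=a\OO$, then
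\[
\bigl(\lambda(\overline{\mathfrak l})/\lambda(\mathfrak l)\bigr)^{h(-p)}=\pm\,\overline a/a,
\]
which is not a unit. Hence $\lambda'(\mathfrak l)=\lambda(\mathfrak l)$. Every ideal class contains a split prime, so $\lambda'=\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}
Lemma~\ref{lem:split} gives the first assertion, and it shows that the left side of \eqref{eqn:sum} is
\[
\dim S^1-\dim S^{-1}=\tr R.
\]
For a prime $\ell\nmid N$, we have $a_n(T_\ell f)=a_{\ell n}(f)+\ell\,a_{n/\ell}(f)$, where the last term is zero if $\ell\nmid n$. It follows that $T_\ell R=\chi(\ell)RT_\ell$. So $T_\ell$ acts on $R(V_\phi)$ as the scalar $\chi(\ell)a_\ell(\phi)$.

If $\phi\notin\mathcal C$, then Theorem~\ref{thm:AL}~(2) shows that $R(V_\phi)$ is zero or lies in a summand $V_{\phi'}$ with $\phi'\neq\phi$. Such a $\phi$ contributes nothing to the trace. If $\phi\in\mathcal C$, then by Lemma~\ref{lem:CM} the forms $\phi(d\tau)$ with $d\mid M$ are a basis of $V_\phi$, and $R$ multiplies $\phi(d\tau)$ by $\chi(d)$. Therefore
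\[
\tr R=|\mathcal C|\sum_{d\mid M}\chi(d)=|\mathcal C|\prod_{\ell\mid M}\bigl(1+\chi(\ell)\bigr),
\]
and Lemma~\ref{lem:CM} gives \eqref{eqn:sum}. \qed

\begin{Corollary}
\label{cor:test}
Put $g=g(N)$. If $\infty$ is not a Weierstrass point of $X_0(N)$, then $\lfloor g/p\rfloor=g(pM)$, and $\sum_{n=1}^{g}\chi(n)$ equals the right side of \eqref{eqn:sum}.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:sum} with $G(N)=\{1,\dots,g\}$.
\end{proof}

The first condition in Corollary~\ref{cor:test} recovers the criterion \eqref{eqn:Atkin}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

If \eqref{eqn:Atkin} holds, then $\infty$ is a Weierstrass point by Corollary~\ref{cor:test}. So we assume that \eqref{eqn:Atkin} fails and prove (2), which then implies (1). Put
\[
g=g(p^2M),\qquad g'=g(pM),\qquad k=2^{t(M)-1}h(-p)\geq 1.
\]

We first check that $\alpha\in\{0,1\}$. By Lemma~\ref{lem:alpha}, the only other possibilities are $\alpha=1/2$ and $\alpha=2/3$. The first requires $p\equiv 1\pmod 4$. The second requires $M=3$ and $p\equiv 7\pmod{12}$, and then $\chi(3)=-1$ by quadratic reciprocity. Both contradict the hypotheses.

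Thus $g=pg'$ or $g=pg'+p-1$. In either case, $\{1,\dots,g\}$ contains $g'$ multiples of $p$, and all nonzero residue classes modulo $p$ occur in it equally often. So it contains exactly $(g-g')/2$ integers $n$ with $\chi(n)=1$.

By Theorem~\ref{thm:sum}, there are $g-g'$ gaps prime to $p$, and the sum of $\chi$ over them is $2k$. So exactly $(g-g')/2+k$ gaps satisfy $\chi(n)=1$, and at least $k$ of these exceed $g$.

Let $j\geq k$ be the number of all gaps exceeding $g$. Then exactly $j$ elements of $\{1,\dots,g\}$ are not gaps. The weight is the sum of the former integers minus the sum of the latter, whence
\[
\wt_{p^2M}(\infty)\geq\sum_{i=1}^{j}(g+i)-\sum_{i=1}^{j}(g+1-i)=j^2\geq k^2 .
\]
This completes the proof. \qed

\begin{Example}
The inequality \eqref{eqn:Atkin} fails at each level in Table~\ref{table}. In each row, $\dim S^1$ is larger than the number of integers $1\leq n\leq g$ with $\chi(n)=1$.
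\begin{table}[htb]
\begin{tabular}{l|c|ccc|c}
$N$ & $g$ & $\dim S^0$ & $\dim S^1$ & $\dim S^{-1}$ & $\#\{n\leq g\mid\chi(n)=1\}$\\ \hline
$11^2\cdot 3$ & $33$ & $3$ & $16$ & $14$ & $15$\\
$7^2\cdot 11$ & $49$ & $7$ & $22$ & $20$ & $21$\\
$11^2\cdot 5$ & $55$ & $5$ & $26$ & $24$ & $25$\\
$23^2\cdot 3$ & $161$ & $7$ & $80$ & $74$ & $77$\\
$11^2\cdot 3\cdot 5$ & $241$ & $21$ & $112$ & $108$ & $110$
\end{tabular}
\medskip
\caption{Some levels covered by Theorem~\ref{thm:main}}
\label{table}
\end{table}
\end{Example}

\section{Proofs of Theorem~\ref{thm:small} and Corollary~\ref{cor:list}}
\label{sec:small}

\subsection{Proof of Theorem~\ref{thm:small}~(1)}
Put $g=g(3p^2)$.

\smallskip
{\bf Case 1}: $p\equiv 11\pmod{12}$. Here $\chi(3)=1$, and Theorem~\ref{thm:main} applies.

\smallskip
{\bf Case 2}: $p\equiv 1\pmod 3$. Either $p\equiv 1\pmod 4$, or $p\equiv 7\pmod{12}$ and $\chi(3)=-1$. In both cases the right side of \eqref{eqn:sum} is zero. By Lemma~\ref{lem:alpha}, we have $g\equiv 2(p-1)/3\pmod p$. Hence
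\[
\sum_{n=1}^{g}\chi(n)=\sum_{0<n<2p/3}\chi(n)=-\sum_{2p/3<n<p}\chi(n)=-\chi(-1)\sum_{0<n<p/3}\chi(n).
\]
This is nonzero by Proposition~\ref{prop:third}, so $\infty$ is a Weierstrass point by Corollary~\ref{cor:test}.

\smallskip
{\bf Case 3}: $p\equiv 5\pmod{12}$. By \eqref{eqn:genus}, we have $g=(p^2-2p)/3$. We construct a cusp form of larger order.

The fundamental discriminant $-3p$ has two genera, so the $2$-part of its class group is cyclic. The class of the prime ideal above $3$ has order at most two. It is not in the principal genus, because $\chi(3)=-1$. So the element of order two is not a square, and $h(-3p)\equiv 2\pmod 4$. Since $p\notin\{5,17,41,89\}$, Theorem~\ref{thm:two} gives $h(-3p)\geq 6$.

The non-principal genus therefore contains at least three classes. Choose two of them, $Q$ and $Q'$, with $Q'\neq Q^{\pm1}$. By Section~\ref{subsec:binary},
\[
\theta=\theta_Q-\theta_{Q'}\in S_1(3p,\chi_3\chi).
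\]
If $\ell\nmid 3p$ is a prime represented by $Q$, then $Q'$ does not represent $\ell$, so $a_\ell(\theta)\neq 0$. Moreover, every integer prime to $3p$ represented by the non-principal genus is congruent to $2$ modulo $3$.

As $p\equiv 1\pmod 4$, there is a character $\psi$ modulo $p$ with $\psi^2=\chi$. The character $\psi\chi_3$ is primitive modulo $3p$, and its square agrees with $\chi$ on the integers prime to $3p$. By Proposition~\ref{prop:twist},
\[
\theta'=\theta\otimes\psi\chi_3\in S_1(9p^2,\chi_3).
\]
This form is nonzero, and $a_n(\theta')=0$ unless $n\equiv 2\pmod 3$.

With $A$ as in \eqref{eqn:units}, the product $A(p^2\tau)\,\theta'(\tau)$ is a nonzero element of $S_2(9p^2)$ of order at least $p^2+2$. The exponents occurring in $A(p^2\tau)$ are congruent to $1$ modulo $3$, so those occurring in the product are divisible by $3$. By Theorem~\ref{thm:AL}~(1), the product equals $f(3\tau)$ for some $f\in S_2(3p^2)$. Then $\ord(f)\geq(p^2+2)/3>g$, as required. \qed

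\subsection{Proof of Theorem~\ref{thm:small}~(2)}
By \eqref{eqn:genus}, we have $g(6p^2)=p^2-p-1$. The discriminant $-3p^2$ has two genera. Since $p\geq 11$, the class number formula for orders \cite[Theorem~7.24]{Cox} gives
\[
h(-3p^2)=\frac{p-\chi_3(p)}{3}\geq 4.
\]
So the principal genus contains a class $Q$ other than the principal class $Q_0$. Only $Q_0$ represents $1$, and hence $\theta=\theta_{Q_0}-\theta_Q$ is an element of $S_1(3p^2,\chi_3)$ of order $1$. With $B$ as in \eqref{eqn:units}, the product $B(p^2\tau)\,\theta(\tau)$ lies in $S_2(6p^2)$ and has order $p^2+1>g(6p^2)$. \qed

\subsection{Proof of Corollary~\ref{cor:list}}
The levels $p^2$ and $2p^2$ are handled by classical eta quotients. We include the argument for completeness and claim no novelty for it.

\begin{Lemma}
\label{lem:eta}
The cusp $\infty$ is a Weierstrass point of $X_0(p^2)$ for $p\geq 11$, and of $X_0(2p^2)$ for $p\geq 7$.
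\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:eta},
\[
u_1=\frac{\eta(\tau)}{\eta(p^2\tau)}\qquad\text{and}\qquad
u_2=\frac{\eta(2\tau)^2\,\eta(p^2\tau)}{\eta(\tau)\,\eta(2p^2\tau)^2}
\]
are functions on $X_0(p^2)$ and $X_0(2p^2)$, respectively. Their orders at a cusp with denominator $c$ are positive multiples of
\[
p^2-\gcd(c,p^2)^2\qquad\text{and}\qquad\bigl(\gcd(c,2)^2-1\bigr)\bigl(p^2-\gcd(c,p^2)^2\bigr).
\]
So each has its only pole at $\infty$, of order $(p^2-1)/24$ and $(p^2-1)/8$, respectively. By \eqref{eqn:genus},
\[
g(p^2)\geq\frac{p^2-5p-8}{12}\geq\frac{p^2-1}{24}\quad(p\geq 13),\qquad
g(2p^2)\geq\frac{p^2-3p-2}{4}\geq\frac{p^2-1}{8}\quad(p\geq 7).
\]
For $p=11$, the pole of $u_1$ has order $5$, while $g(121)=6$.
\end{proof}

Let $N$ be as in Corollary~\ref{cor:list}. Since $g(49)=1$, Assertion~(1) follows from Lemma~\ref{lem:eta} and Theorem~\ref{thm:small}. The inequality \eqref{eqn:Atkin} fails by Corollary~\ref{cor:test}, so Assertion~(2) follows from (1) and Lemma~\ref{lem:alpha}~(3), (4). Assertion~(3) follows from Theorem~\ref{thm:main}. \qed

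\section{Questions}
\label{sec:questions}

If $N$ satisfies (1), (2) and (3) of Corollary~\ref{cor:list}, then $\alpha\in\{0,1\}$ and the right side of \eqref{eqn:sum} vanishes. Both conditions of Corollary~\ref{cor:test} then hold, so Theorem~\ref{thm:sum} cannot decide any of these levels.

\begin{Question}
Is there a level satisfying \textup{(1)}, \textup{(2)} and \textup{(3)} of Corollary~\ref{cor:list} for which $\infty$ is a Weierstrass point?
\end{Question}

The first family to consider is $N=49q$, where $q\equiv 2\pmod 3$ is a prime that is not a square modulo~$7$.

\begin{Question}
Let $p\equiv 5\pmod{12}$. Is $\infty$ a Weierstrass point of $X_0(3p^2)$ exactly when $h(-3p)>2$?
\end{Question}

By Theorem~\ref{thm:small}, and by Ogg's theorem for $N=75$, only $p=17$, $41$ and $89$ are in doubt. This is a finite computation, which we have not carried out.

\begin{thebibliography}{AMR09}

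\bibitem[AMR09]{AMR}
S.~Ahlgren, N.~Masri and J.~Rouse, \emph{Vanishing of modular forms at infinity}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1205--1214.

\bibitem[Atk67]{At67}
A.~O.~L. Atkin, \emph{Weierstrass points at cusps of $\Gamma_0(n)$}, Ann. of Math. (2) \textbf{85} (1967), 42--45.

\bibitem[Atk68]{At68}
A.~O.~L. Atkin, \emph{Explicit gap series at cusps of $\Gamma(p)$}, Math. Comp. \textbf{22} (1968), 416--419.

\bibitem[AL70]{AL}
A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[Ber76]{Berndt}
B.~C. Berndt, \emph{Classical theorems on quadratic residues}, Enseign. Math. (2) \textbf{22} (1976), 261--304.

\bibitem[Cox89]{Cox}
D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem[Gro80]{Gross}
B.~H. Gross, \emph{Arithmetic on elliptic curves with complex multiplication}, Lecture Notes in Math. \textbf{776}, Springer, 1980.

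\bibitem[Hec28]{Hecke}
E.~Hecke, \emph{\"Uber ein Fundamentalproblem aus der Theorie der elliptischen Modulfunktionen}, Abh. Math. Sem. Univ. Hamburg \textbf{6} (1928), 235--257.

\bibitem[Jeo20]{Jeon}
D.~Jeon, \emph{Weierstrass points at irregular cusps}, arXiv:2002.00672.

\bibitem[LN64]{LN}
J.~Lehner and M.~Newman, \emph{Weierstrass points of $\Gamma_0(n)$}, Ann. of Math. (2) \textbf{79} (1964), 360--368.

\bibitem[Lew63]{Lew}
J.~Lewittes, \emph{Gaps at Weierstrass points for the modular group}, Bull. Amer. Math. Soc. \textbf{69} (1963), 578--582.

\bibitem[Miy89]{Miy}
T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Ogg78]{Ogg}
A.~P. Ogg, \emph{On the Weierstrass points of $X_0(N)$}, Illinois J. Math. \textbf{22} (1978), 31--35.

\bibitem[Ono04]{Ono}
K.~Ono, \emph{The web of modularity}, CBMS Regional Conf. Ser. in Math. \textbf{102}, Amer. Math. Soc., 2004.

\bibitem[Rib77]{Rib}
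K.~A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, in: Modular functions of one variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

\bibitem[Sch51]{Sch}
B.~Schoeneberg, \emph{\"Uber die Weierstrass-Punkte in den K\"orpern der elliptischen Modulfunktionen}, Abh. Math. Sem. Univ. Hamburg \textbf{17} (1951), 104--111.

\bibitem[Shi71]{Shi}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem[Sta75]{Stark}
H.~M. Stark, \emph{On complex quadratic fields with class-number two}, Math. Comp. \textbf{29} (1975), 289--302.

\end{thebibliography}

\end{document}
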